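\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\ima}{\textup{i}}
\newcommand*{\muinf}{\underline{\smash{\mu}}}
\newcommand*{\musup}{\overline{\mu}}
\newcommand*{\ee}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\title{Shrinkage rates of knots along towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kammeyer showed that the spectral gap of the \(n\)-fold cyclic covering of a knot complement can close at an oscillating rate. We prove that for every knot the oscillation disappears once the prime factors of \(n\) are confined to a finite set. This rests on an optimal theorem of Ridout's type for arguments of algebraic numbers of modulus one and of any degree. For unrestricted \(n\) we lower the bound on the relevant irrationality exponents from \(d+2\) to \(d+1+O(1/d)\), where \(2d\) is the degree.
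\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be the exterior of a knot \(K\subset S^3\), with a fixed finite CW structure, and let \(X_n\) be its \(n\)-fold cyclic covering. We write \(\sigma_n\) for the least positive singular value of the cellular differential \(C_2(X_n;\C)\to C_1(X_n;\C)\). Kammeyer \cite{Kam} introduced the \emph{shrinkage rates}
\[ \muinf(K)=\liminf_{n\to\infty}\frac{-\log\sigma_n}{\log n},\qquad \musup(K)=\limsup_{n\to\infty}\frac{-\log\sigma_n}{\log n} \]
and expressed them through the quotient \(\Lambda=\Delta_1/\Delta_2\) of the first two Alexander polynomials. Let \(\xi_j=e^{2\pi\ima\theta_j}\) be the roots of \(\Lambda\) on the unit circle, let \(\mu_j\) be their multiplicities, and let \(\nu(\theta_j)\) be the irrationality exponent of \(\theta_j\). If there are no such roots, both rates vanish. Otherwise his main theorem reads
\begin{equation}\label{eq:kam}
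\muinf(K)=\max_j\mu_j,\qquad \musup(K)=\max_j\nu(\theta_j)\mu_j .
\end{equation}
In this case \(\muinf(K)^{-1}\) is the second Novikov--Shubin number of the infinite cyclic covering. Many knots have \(\muinf(K)<\musup(K)\). They are said to be of \emph{type~III}, and for them the Novikov--Shubin number is not the limit of its finite counterparts; compare also \cite{Kam2}.

Approximation theorems for \(\ell^2\)-invariants usually concern a \emph{tower} of coverings, such as \(X_b\leftarrow X_{b^2}\leftarrow X_{b^3}\leftarrow\cdots\). Formula \eqref{eq:kam} does not tell whether a rate exists along such a tower. Our main theorem says that it always does.

\begin{definition}
Given a finite set \(S\) of primes, let \(n_*\) be the largest divisor of \(n\) without prime factors in \(S\). We call \(n\) \emph{\(S\)-smooth} if \(n_*=1\).
\end{definition}

For an algebraic number \(\xi\ne0\) let \(r(\xi)\) be the rank of the multiplicative group generated by its conjugates. Put \(k_j=0\) if \(\xi_j\) is a root of unity and \(k_j=r(\xi_j)+1\) otherwise.

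\begin{theorem}\label{thm:main}
For every knot \(K\) and every nonempty finite set \(S\) of primes,
\[ \lim_{\substack{n\to\infty\\ n\ S\textup{-smooth}}}\frac{-\log\sigma_n}{\log n}=\muinf(K). \]
More precisely, if \(\Lambda\) has roots on the unit circle and \(\varepsilon>0\), there is \(C\ge1\) such that for all \(n\ge2\)
\[ C^{-1}n^{-\varepsilon}\min_j\bigl(n\,n_*^{k_j}\bigr)^{-\mu_j}\le\sigma_n\le C\,n^{-\muinf(K)}. \]
\end{theorem}

Thus every tower whose steps have bounded degree recovers the Novikov--Shubin number as a limit. Some restriction is necessary, because every knot also has a tower with rate \(\musup(K)\) (Proposition~\ref{prop:badtower}). The substance of Theorem~\ref{thm:main} is the following analogue of Ridout's theorem \cite{Rid}.

\begin{theorem}\label{thm:ridout}
Let \(\theta\in\R\setminus\Q\) be such that \(\xi=e^{2\pi\ima\theta}\) is algebraic. For every finite set \(S\) of primes and every \(\varepsilon>0\) there is \(c>0\) such that
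\[ \Bigl|\theta-\frac an\Bigr|\ge c\,n^{-1-\varepsilon}\,n_*^{-r(\xi)-1}\qquad\text{for all } a\in\Z,\ n\ge1. \]
In particular \(|\xi^n-1|\ge c\,n^{-\varepsilon}\) for all \(S\)-smooth \(n\).
\end{theorem}

For smooth \(n\) the exponent \(1\) is clearly optimal, and it does not depend on the degree of \(\xi\). We also improve what is known for arbitrary \(n\). The conjugates of \(\xi\) come in inverse pairs, so its degree is an even number \(2d\) and \(r(\xi)\le d\).

\begin{theorem}\label{thm:exponent}
Let \(\xi=e^{2\pi\ima\theta}\) be as above and of degree \(2d\). Then \(\nu(\theta)\le\frac{17}3\) if \(d=4\), and
\[ \nu(\theta)\le\frac{3d-\sqrt{d^2-4d}}2=d+1+O(1/d)\qquad\text{if } d\ge5. \]
\end{theorem}

Let us compare this with earlier work. The bounds for \(\nu(\theta)\) in \cite{Kam} come from Baker's theory and exceed \(10^5\) already for \(d=1\). The situation changed with OpenAI's proof that \(\nu(\pi)=2\) \cite{OAI}, which was extended to logarithms of rational numbers by Liu, Jiang and Zhang \cite{LJZ}. G.\,V.\,Chudnovsky \cite{Ch1} moved the method to a two-dimensional torus and obtained the bound \(3\) for irrational ratios of such logarithms. In \cite{Ch2} he dealt with algebraic numbers by interpolating at products of conjugates. G.\,V. and D.\,V.\,Chudnovsky \cite{CC} then bounded the exponent of a ratio of logarithms of positive algebraic numbers by two plus the rank of the conjugate pairs. Their Theorem~B admits complex points and gives \(\nu(\theta)\le r(\xi)+2\le d+2\) in our setting. So the case \(S=\emptyset\) of Theorem~\ref{thm:ridout} should be credited to them. We know of no better previous exponent, even for smooth \(n\). For the number \(\pi\), results of Ridout's type appear in \cite{Pi1,Pi2}.

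We follow the scheme of \cite{OAI,Ch1,CC} and add two things. First, one of our two logarithms is \(2\pi\ima\), so one coordinate of all interpolation points equals \(1\). At the primes in \(S\) this makes the determinant so small that the whole cost of the conjugates is repaid. Second, we attach a vector of variables to each approximation, and we place the points according to a rigid system of subspaces. This yields Theorem~\ref{thm:exponent}. The constants \(c\) and \(C\) above are ineffective. We do not prove the expected equality \(\nu(\theta)=2\), so the exact upper rate of a type~III knot remains unknown.

Section~\ref{sec:gaps} translates spectral gaps into rational approximation. Section~\ref{sec:balanced} reduces Theorems~\ref{thm:ridout} and~\ref{thm:exponent} to one statement about subgroups of tori. Section~\ref{sec:excursion} provides the interpolation result needed for its proof, which is given in Section~\ref{sec:proof}. We close with examples and questions in Section~\ref{sec:examples}.

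\section{Spectral gaps and rational approximation}\label{sec:gaps}

Assume that \(\Lambda\) has roots on the unit circle. We write \(\asymp\) for equality up to factors bounded above and below by positive constants. The first proposition of \cite[Section~5]{Kam} states that
\[ \sigma_n\asymp\min\{|\Lambda(\zeta)|:\ \zeta^n=1,\ \Lambda(\zeta)\neq0\}. \]
On the unit circle we have \(|\Lambda(z)|\asymp\min_j|z-\xi_j|^{\mu_j}\). Let \(\delta_j(n)\le\frac1n\) be the least positive value of \(|\theta_j-\frac an|\) for \(a\in\Z\). For large \(n\) the root of unity which realizes it is not a root of \(\Lambda\). Hence
\begin{equation}\label{eq:gap}
\sigma_n\asymp\min_j\delta_j(n)^{\mu_j}.
\end{equation}

\begin{proposition}\label{prop:badtower}
For every knot there is an increasing sequence \(n_1\mid n_2\mid\cdots\) along which \(-\log\sigma_n/\log n\) tends to \(\musup(K)\).
\end{proposition}

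\begin{proof}
We may assume \(\muinf(K)<\musup(K)\). Then \(\musup(K)=\nu(\theta_j)\mu_j\) for some irrational \(\theta_j\), and this number is finite \cite[Section~4]{Kam}. Given \(n_i\), choose \(p/q\) with \(q>n_i^{\,i}\) and \(|\theta_j-p/q|\le q^{-\nu(\theta_j)+1/i}\), and put \(n_{i+1}=n_iq\). Since \(\delta_j(n_{i+1})\le|\theta_j-p/q|\), formula \eqref{eq:gap} shows that the lower limit along \((n_i)\) is at least \(\musup(K)\).
\end{proof}

\section{Balanced subgroups of tori}\label{sec:balanced}

Fix \(\xi=e^{2\pi\ima\theta}\) as in Theorem~\ref{thm:ridout} and a Galois number field \(F\subset\C\) containing it. For \(z\in\C^\times\) and \(a\in\Z^g\) put \(z^a=(z^{a_1},\dots,z^{a_g})\). A homomorphism \(\varphi\colon\Z^g\to\Z^{g'}\) induces a homomorphism of tori with \(z^a\mapsto z^{\varphi(a)}\), which we also call \(\varphi\).

Let \(\Gamma\subset(F^\times)^g\) be free abelian of finite rank \(\rho\), and let \(\ee\in\Z^g\) be primitive. For a subspace \(W\subset\Q^g\) let \(\rho(W)\) be the rank of the intersection of \(\Gamma\) with the subtorus whose Lie algebra is \(W\otimes\C\).

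\begin{definition}
The \emph{slope} of \((\Gamma,\ee)\) is \(s=(g+\rho+1)/g\). The pair is \emph{balanced with gain} \(\omega>0\) if the following holds for some \(g'\).
\begin{enumerate}[(B1)]
\item Every subspace \(W\subset\Q^g\) satisfies
\[ \dim W+\rho(W)+\dim(W\cap\Q\ee)\le s\dim W. \]
\item For each \(\tau\in\Gal(F/\Q)\) there is a surjection \(\varphi\colon\Z^g\to\Z^{g'}\) with \(\varphi(\ee)\ne0\) such that \(\varphi(\tau\Gamma)\) has rank at most \((s-1)g'-\omega\) and contains \(\xi^{l\varphi(\ee)}\) for some integer \(l\neq0\).
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:key}
Suppose there is a balanced pair with slope \(s\) and gain \(\omega\). Then for every finite \(S\) and every \(\varepsilon>0\), all but finitely many reduced fractions \(p/q\) satisfy
\[ |\theta-p/q|^{\omega}\ge q^{-1-\varepsilon}\,q_*^{1-s}. \]
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and first draw the consequences.

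\begin{proof}[Proof of Theorem~\ref{thm:ridout}]
Take \(g=g'=1\), \(\ee=1\) and \(\varphi=\mathrm{id}\). Let \(\Gamma\) be generated by \(r(\xi)\) multiplicatively independent conjugates of \(\xi\). Then \(s=r(\xi)+2\) and (B1) is trivial. A power of each \(\tau^{-1}\xi\) lies in \(\Gamma\), so (B2) holds with \(\omega=1\). As \(\theta\) is irrational, the finitely many exceptions in Theorem~\ref{thm:key} are absorbed by \(c\). Finally, if \(a/n\) reduces to \(p/q\), then \(q\le n\) and \(q_*\le n_*\).
\end{proof}

For Theorem~\ref{thm:exponent} we need larger tori. The next lemma is an instance of the reflection functors of Bernstein, Gelfand and Ponomarev \cite{BGP}.

\begin{lemma}\label{lem:rigid}
Let \(d\ge4\). Start from \((k,h)=(1,1)\) and iterate the map \((k,h)\mapsto(dh-k,\,dh-k-h)\). Then \(k\) increases strictly, and every pair satisfies \(k/2<h\le k\) and
\begin{equation}\label{eq:pell}
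k^2-dh(k-h)=1.
\end{equation}
Moreover \(V=\Q^k\) has \(h\)-dimensional subspaces \(U_1,\dots,U_d\) such that only the scalar endomorphisms of \(V\) preserve all of them.
\end{lemma}

\begin{proof}
Everything holds for \((1,1)\). Let \((k',h')\) be the successor of \((k,h)\). Substitution verifies \eqref{eq:pell}. We have \(k'>2h>k\) and therefore \(h'=k'-h>k'/2\).

Any \(d-1\) of the \(U_j\) span \(V\). This is clear for \(k=1\). If it failed for \(k>1\), there would be an endomorphism of rank one which kills these subspaces and has image in the remaining one. Hence \(V'=\ker(\bigoplus U_j\to V)\) has dimension \(k'\) and projects onto each \(U_j\), with a kernel \(U_j'\) of dimension \(h'\). An endomorphism of \(V'\) preserving all \(U_j'\) induces endomorphisms of the \(U_j\). Their direct sum extends the given endomorphism, so it descends to an endomorphism of \(V\) restricting to them. That one is scalar, and then so are the others.
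\end{proof}

\begin{proposition}\label{prop:matrix}
Suppose \(\xi\) has degree \(2d\ge8\) and \(r(\xi)=d\). For each pair \((k,h)\neq(1,1)\) of Lemma~\ref{lem:rigid} there is a balanced pair with \(s=1+\frac{dh}k+\frac1{k^2}\) and \(\omega=\frac hk\).
\end{proposition}

\begin{proof}
The conjugates of \(\xi\) are \(\zeta_1^{\pm1},\dots,\zeta_d^{\pm1}\) with multiplicatively independent \(\zeta_j\). Put \(g=k^2\), identify \(\Z^g\) with \(\End(\Z^k)\), and let \(\ee\) be the identity. Set \(E_j=\Hom(V,U_j)\subset\End(V)\) and
\[ \Gamma=\{\zeta_1^{f_1}\cdots\zeta_d^{f_d}:\ f_j\in E_j\cap\Z^g\}. \]
Independence gives \(\rho(W)=\sum_j\dim(W\cap E_j)\). In particular \(\rho=dhk\), and the slope is as stated.

The map \(\End(V)\to\bigoplus_j\Hom(U_j,V/U_j)\) has one-dimensional kernel, so it is onto by \eqref{eq:pell}. Reading matrices by columns, we have \(\End(V)=V^k\) and \(E_j=U_j^k\). Hence \(\Hom(\End(V),V)\to\bigoplus_j\Hom(E_j,V/U_j)\) is onto, and by restriction so is
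\[ \Hom(W,V)\longrightarrow\bigoplus_j\Hom(W\cap E_j,V/U_j). \]
The kernel contains the evaluations \(f\mapsto f(y)\) for \(y\in V\). Let \(k_W\) be the dimension of the space they form. Then \(\dim W\le kk_W\), and \(k_W=k\) if \(\ee\in W\). Counting dimensions and using \eqref{eq:pell}, we get
\[ (k-h)\rho(W)\le k\dim W-k_W=(k-h)\frac{dh}k\dim W-\Bigl(k_W-\frac{\dim W}k\Bigr). \]
The last bracket is nonnegative and \(0<k-h<k\). It follows that \(\rho(W)+k_W/k\le(s-1)\dim W\), which implies (B1).

Given \(\tau\), choose \(j\) with \(\tau\zeta_j=\xi^{\pm1}\). Let \(\varphi\colon\End(\Z^k)\to\Hom(U_j\cap\Z^k,\Z^k)\) be the restriction map. Then \(g'=hk\), and \(\varphi(\tau\Gamma)\) has rank \(dh^2=(s-1)g'-h/k\). A suitable multiple \(f\) of a projection onto \(U_j\) lies in \(E_j\cap\Z^g\) and has \(\varphi(f)=l\varphi(\ee)\) with \(l\ne0\). This gives (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
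If \(r(\xi)<d\), Theorem~\ref{thm:ridout} with \(S=\emptyset\) gives the better bound \(d+1\). Otherwise Proposition~\ref{prop:matrix} and Theorem~\ref{thm:key} give
\[ \nu(\theta)\le\frac s\omega=d+\frac{k^2+1}{hk}. \]
For \(d=4\) take \((k,h)=(3,2)\). For \(d\ge5\) let \(k\to\infty\). By \eqref{eq:pell} and \(h>k/2\), the ratio \(k/h\) tends to \(\frac12(d-\sqrt{d^2-4d})\).
\end{proof}

\section{An excursion to algebraic geometry}\label{sec:excursion}

The proof of Theorem~\ref{thm:key} needs a large nonzero minor of a matrix of Taylor coefficients. We obtain it by the strategy of \cite{OAI}: an inequality for curves shows that a certain divisor is nef. For \(g=1\) a result of this kind is \cite[Lemma~11.2]{Ch1}. The multiplicity argument goes back to zero estimates \cite{Phi} and the product theorem \cite{Fal}.

Let \(G=(\C^\times)^{g+1}\times(\C^g)^m\), of dimension \(N=g+1+gm\). Its coordinates are \(y=(y_0,\dots,y_g)\) and the \emph{blocks} \(x_i=(x_{i1},\dots,x_{ig})\) for \(i=1,\dots,m\). Fix linear maps \(b_i\colon\C^{g+1}\to\C^g\) and a nonempty finite set \(\Sigma\subset(\C^\times)^{g+1}\). Near \((\gamma,0)\) with \(\gamma\in\Sigma\) we use the local coordinates \((t,u)\) given by
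\begin{equation}\label{eq:chart}
y_k=\gamma_ke^{t_k},\qquad x_i=b_i(t)+u_i .
\end{equation}
Let \(Q,v_0,w_1,\dots,w_m\) be positive integers and let \(B\in[\frac12,1)\) be rational. Put \(w_0=Qv_0\) and \(v_i=w_i/B\) for \(i\geq1\). The \emph{degree} of a polynomial is computed with weight \(w_0\) for each \(y_k\) and weight \(w_i\) for each \(x_{ik}\). Its \emph{order} at \(\gamma\) is computed with weight \(v_0\) for each \(t_k\) and weight \(v_i\) for each \(u_{ik}\).

Let \(\Phi_H\) be the matrix whose columns are indexed by the monomials \(y^ax^\alpha\) of degree at most \(H\), and whose rows are indexed by the pairs \((\gamma,t^\lambda u^\beta)\) with \(t^\lambda u^\beta\) of weight less than \(H\). The entries are the Taylor coefficients under \eqref{eq:chart}. Write \(\mathbf w=w_0^{g+1}\prod_{i\geq1} w_i^g\) and \(\mathbf v=v_0^{g+1}\prod_{i\geq1} v_i^g\). As \(H\to\infty\), there are asymptotically \(H^N/(N!\,\mathbf w)\) columns and \(|\Sigma|H^N/(N!\,\mathbf v)\) rows.

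\begin{proposition}\label{prop:interpolation}
Assume that
\begin{enumerate}[(i)]
\item \(Q>2N^3\) and \(w_i>(4N^3w_{i-1})^N\) for \(i=1,\dots,m\);
\item every coset \(T'\) of a subtorus with Lie algebra \(\mathfrak t\neq0\) satisfies
\[ |\Sigma\cap T'|\;Q^{\dim\mathfrak t}\,B^{\sum_i\dim b_i(\mathfrak t)}\le\tfrac12 . \]
\end{enumerate}
Then the rank of \(\Phi_H\) is asymptotic to its number of rows as \(H\to\infty\) through the multiples of some positive integer.
\end{proposition}

Consider a smooth connected projective curve \(C\) with a nonconstant rational map \((y,x)\) to \(G\). Set
\begin{align*}
\deg C&=\sum_{z\in C}\max_{i,k}\Bigl\{0,-\frac{\ord_zy_k}{w_0},-\frac{\ord_zx_{ik}}{w_i}\Bigr\},\\
\mult C&=\sum_{z\mapsto\Sigma\times\{0\}}\min_{i,k}\Bigl\{\frac{\ord_zt_k}{v_0},\frac{\ord_zu_{ik}}{v_i}\Bigr\}.
\end{align*}

\begin{lemma}\label{lem:curve}
Under the assumptions of Proposition~\ref{prop:interpolation} we have \(\mult C\le\deg C\).
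\end{lemma}

\begin{proof}
Suppose \(\mult C>\deg C\). If \(y\) were constant, some \(x_{ik}=u_{ik}\) would be nonconstant with more zeros than poles, because \(v_i>w_i\). So the smallest coset \(T'\) of a subtorus containing \(y(C)\) has \(\mathfrak t\neq0\).

\emph{Step 1: reduction.} Keep only \(n=\dim\mathfrak t\) of the \(y_k\), chosen so that the corresponding \(t_k\) are coordinates on \(\mathfrak t\). Replace \(\Sigma\) by the image of \(\Sigma\cap T'\) in \((\C^\times)^n\). Replace \(x_i\) by its image under a linear projection onto \(b_i(\mathfrak t)\), and \(b_i\) by its restriction to \(\mathfrak t\). Along \(C\) the new \(u_i\) is the projection of the old one. So \(\deg C\) does not increase and \(\mult C\) does not decrease. We now work in \((\C^\times)^n\times\prod b_i(\mathfrak t)\), which has dimension at most \(N\). Here every \(b_i\) is onto, and no nontrivial character of \((\C^\times)^n\) is constant on \(C\).

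\emph{Step 2: a subvariety of high multiplicity.} Put \(\epsilon=1/(2N^2)\), so that \((1+N\epsilon)^N<2\). By (ii) and a dimension count, for large \(H\) there is a polynomial \(P\neq0\) of degree at most \(H\) with order at least \((1+N\epsilon)H\) at all points of \(\Sigma\).

The derivations \(\partial/\partial t_k\) and \(\partial/\partial u_{ik}\) extend to commuting translation invariant vector fields, and these do not raise degrees. We give them the weights \(v_0\) and \(v_i\), and call the \(\partial/\partial t_k\) block~\(0\). A derivative of \(P\) of weight at most \(N\epsilon H\) has at least \(H\mult C\) zeros and at most \(H\deg C\) poles on \(C\). So it vanishes on \(C\).

Let \(Z_j\) be the common zero set of the derivatives of weight at most \(j\epsilon H\). Choose nested irreducible components of \(Z_N\subset\dots\subset Z_0\) containing the image of \(C\). By dimension, two consecutive ones agree. Thus some component \(Z\) of some \(Z_j\) lies in \(Z_{j+1}\) and contains the image of \(C\). Let \(c\geq1\) be its codimension. Let \((\mathcal O,\mathfrak m)\) be the local ring of the ambient space along \(Z\), and let \(\mathfrak a\subset\mathcal O\) be generated by the derivatives defining \(Z_j\).

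Fix a smooth point \(z\) of \(Z\). Let \(\mathcal S\) be a set of \(c\) of our invariant fields, and \(\mathcal S'\) a set of \(c\) of the fields \(\partial/\partial y_k,\partial/\partial x_{ik}\), each forming a basis of the normal space at \(z\). We claim that
\begin{equation}\label{eq:length}
\frac{(\epsilon H)^c}{c!\,\prod_{\mathcal S}v}\le\operatorname{length}\mathcal O/\mathfrak a\le\frac{H^c}{\prod_{\mathcal S'}w},
\end{equation}
where the products run over the corresponding weights.

For the left inequality write \(\mathcal S=\{\partial_1,\dots,\partial_c\}\). Choose generators \(f_1,\dots,f_c\) of \(\mathfrak m\) such that \((\partial_kf_l)\) is the identity matrix modulo \(\mathfrak m\). List the operators \(\partial^\lambda\) of weight at most \(\epsilon H\) by increasing \(|\lambda|\). Their number is at least the left hand side. The elements sent into \(\mathfrak m\) by all operators in an initial segment of the list form an ideal, by the Leibniz rule. It contains \(\mathfrak a\) because \(Z\subset Z_{j+1}\). The elements \(f^\lambda\) show that these ideals decrease strictly.

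For the right inequality note that the coordinates not belonging to \(\mathcal S'\) form a transcendence basis on \(Z\). Over the field they generate, \(Z\) is an isolated zero of \(c\) general linear combinations of the generators of \(\mathfrak a\). Replace each of the remaining \(c\) variables by its \(w\)-th power, where \(w\) is its weight. This is a finite flat map of degree \(\prod_{\mathcal S'}w\), and the equations now have ordinary degree at most \(H\). B\'ezout's inequality proves \eqref{eq:length}.

\emph{Step 3: the tangent space splits.} Let \(\mathcal N_i\) be the span of block \(i\) in the normal space at \(z\), and put
\[ c_i=\dim(\mathcal N_i+\dots+\mathcal N_m)-\dim(\mathcal N_{i+1}+\dots+\mathcal N_m),\qquad 0\le i\le m. \]
Since \(\partial/\partial x_{ik}=\partial/\partial u_{ik}\), we can choose \(\mathcal S'\) with \(c_i\) elements of weight \(w_i\) for all \(i\). Let \(\mathcal S\) be arbitrary, with \(a_i\) elements in block \(i\). If \((a_i)\neq(c_i)\), the largest index \(i\) at which they differ satisfies \(i\ge1\) and \(a_i<c_i\). Then \eqref{eq:length} gives \(w_i\le N!\,(\epsilon B)^{-N}w_{i-1}^N\), contrary to (i). So always \(a_i=c_i\). We may start \(\mathcal S\) with a basis of any given \(\mathcal N_i\), hence \(\dim\mathcal N_i=c_i\), and the sum of the \(\mathcal N_i\) is direct. Therefore \(T_zZ\) is the direct sum of its intersections with the spans of the blocks.

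\emph{Step 4: monodromy.} Let \(Y\) be the smooth locus of the closure of the image of \(Z\) in \((\C^\times)^n\). Choose the smooth point \(z=(y,x)\) so that \(y\in Y\) and \(Z\) is submersive over \(Y\) near \(z\). By Step~3, the lifts of tangent vectors of \(Y\) to the span of block \(0\) are tangent to \(Z\) near \(z\). Integrating them, we find that
\[ \bigl(y',\,(x_i+b_i(\log(y'/y)))_i\bigr)\in Z \]
for \(y'\in Y\) near \(y\). By analytic continuation, \(Z\) contains \((y,(x_i+2\pi\ima\,b_i(a))_i)\) for all \(a\) in the image of \(\pi_1(Y)\to\pi_1((\C^\times)^n)=\Z^n\).

This image has rank \(n\). Indeed, every nontrivial character is nonconstant on \(Y\), hence on some algebraic curve in \(Y\). It has a zero on the smooth projective model of that curve, and it winds nontrivially along a small loop around this zero. By Zariski density, \(Z\) contains \((y,(x_i+b_i(t))_i)\) for all \(t\in\C^n\). As the \(b_i\) are onto and \(T_zZ\) splits, we conclude that \(c_1=\dots=c_m=0\). Now \eqref{eq:length} says \(Q^c\le c!\,\epsilon^{-c}\le(2N^3)^c\), contrary to (i).
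\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interpolation}]
Choose \(H_0\geq 1\) such that all \(H_0/w_i\) and \(H_0/v_i\) are integers. The map \([1:y_k^{H_0/w_0}:x_{ik}^{H_0/w_i}]\) from \(G\) to \(\mathbb P^N\) has degree \(H_0^N/\mathbf w\). Take a projective compactification of \(G\) to which it extends, and let \(L\) be the pullback of the hyperplane at infinity. At each \((\gamma,0)\) the ideal \((t_k^{H_0/v_0},u_{ik}^{H_0/v_i})\) has finite colength, so it is algebraic. Its multiplicity is \(H_0^N/\mathbf v\). Blow up these ideals, normalize, and call the exceptional Cartier divisor \(E\). Then
\[ (L-E)^N=H_0^N\bigl(1/\mathbf w-|\Sigma|/\mathbf v\bigr). \]
The divisor \(L-E\) is nef. Indeed, a curve in the boundary misses \(E\), and \(L\) is nef. A curve in \(E\) misses \(L\), and \(-E\) has nonnegative degree on it. On any other curve the degree is \(H_0(\deg C-\mult C)\), which is nonnegative by Lemma~\ref{lem:curve}. Asymptotic Riemann--Roch for nef divisors \cite[Corollary~1.4.41]{Laz} gives
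\[ h^0(j(L-E))=\frac{(L-E)^N}{N!}\,j^N+O(j^{N-1}). \]
For \(H=jH_0\), an element of \(\ker\Phi_H\) is a polynomial of degree at most \(H\) and of order at least \(H\) on \(\Sigma\). Comparing valuations along each prime divisor shows that it is a section of \(j(L-E)\). Subtracting the resulting bound for \(\dim\ker\Phi_H\) from the number of columns proves the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now prove Theorem~\ref{thm:key}. After a change of basis of \(\Z^g\) we may assume that \(\ee\) is the first basis vector. Suppose that infinitely many fractions violate the inequality. Pass to a subsequence along which \(\log|q|_\ell/\log q\) converges for each \(\ell\in S\). Giving up a part of \(\varepsilon\), we find \(\kappa_\infty>0\) and \(\kappa_\ell\ge0\) with
\begin{equation}\label{eq:toogood}
\omega\kappa_\infty+(s-1)\sum_{\ell\in S}\kappa_\ell>s
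\end{equation}
such that reduced fractions with arbitrarily large \(w=\lceil\log q\rceil\) satisfy
\begin{equation}\label{eq:approx}
|\theta-p/q|\le e^{-\kappa_\infty w},\qquad|q|_\ell\le e^{-\kappa_\ell w}\quad(\ell\in S).
\end{equation}

\subsection*{The matrix}
Fix \(0<\delta<\frac1{2s}\). For large \(m\) put
\[ \eta=m^{-1/3},\qquad Q=\lfloor e^{\delta m}\rfloor,\qquad v_0=m,\qquad w_0=mQ. \]
Choose a rational \(B>0\) with \(\frac18\le Q^sB^m\le\frac14\). Then \(B=e^{-s\delta}+O(1/m)\) lies in \([\frac12,1)\). Choose fractions \(\theta_i=p_i/q_i\) for \(i=1,\dots,m\) satisfying \eqref{eq:approx}, such that the weights \(w_i=\lceil\log q_i\rceil\) satisfy condition (i) of Proposition~\ref{prop:interpolation}. With a basis \(\gamma^{(1)},\dots,\gamma^{(\rho)}\) of \(\Gamma\) define
\[ b_i(t)=(t_1-\theta_it_0,\,t_2,\dots,t_g),\qquad \Sigma=\Bigl\{\Bigl(1,\prod_j(\gamma^{(j)})^{n_j}\Bigr):0\le n_j<Q\Bigr\}. \]

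Let us check condition (ii). Let \(W\subset\Q^g\) consist of the rational vectors of \(\mathfrak t\) with \(t_0=0\). An affine subspace of dimension \(k\) contains at most \(Q^k\) points of \(\{0,\dots,Q-1\}^\rho\), so \(|\Sigma\cap T'|\le Q^{\rho(W)}\). If \(\mathfrak t=W\otimes\C\) or \(\ee\in W\), put \(k=\dim W\). Otherwise put \(k=\dim W+1\). In the latter case \(\mathfrak t\) contains a rational vector \((1,a)\), and \(a-\theta_i\ee\in W\) for at most one \(i\). In all cases \(k\ge1\) and \(\sum_i\dim b_i(\mathfrak t)\ge mk-1\), while \(\rho(W)+\dim\mathfrak t\le sk\) by (B1). So the product in (ii) is at most \(B^{-1}(Q^sB^m)^k\le\frac12\).

Thus Proposition~\ref{prop:interpolation} applies to \(\Phi=\Phi_H\), which has entries in \(F\). Let \(M\) be its rank. The ratio of rows to columns tends to \((Q^sB^m)^g\ge8^{-g}\), so there are \(O(M)\) of each.

Here and below, implied constants may depend on \(\xi\), the balanced pair, \(S\), \(\delta\) and the numbers \(\kappa\). They do not depend on \(m\), on the fractions or on \(H\). We always take \(m\) large, and then \(H\) large in terms of everything else. A factor bounded by \(e^{O(\eta H)}\) is called \emph{negligible}. For a column \(y^ax^\alpha\) and a row \((\gamma,t^\lambda u^\beta)\) we have \(|a|\le H/(mQ)\), \(|\alpha|,|\beta|\le H/w_1\) and \(|\lambda|\le H/m\). Hence \(e^{O(Q|a|)}\), \(Q^{O(|\alpha|+|\beta|)}\) and \(e^{O(|\lambda|)}\) are negligible. So is any power of \(H\) whose exponent depends only on \(m\).

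\subsection*{A bound for minors}
Write \(\|\alpha\|=\sum_iw_i|\alpha_i|\), where \(\alpha_i\) is the part of \(\alpha\) in block \(i\). Given \(1\le k\le g\), we mark the first \(k\) coordinates of each block by a prime and the others by two primes. Call a column \emph{typical} if
\[ \|\alpha'\|\le(k/g+\eta)H\quad\text{and}\quad\|\alpha''\|\le(1-k/g+\eta)H, \]
and call a row typical if \(\|\beta'\|\) differs from \(BHk/g\) by at most \(\eta H\). As \(H\to\infty\), the weighted exponents divided by \(H\) become equidistributed in the standard \(N\)-simplex. There a sum of \(j\) coordinates has mean \(j/(N+1)\) and variance at most \(1/N\). By Chebyshev's inequality only \(O(\eta M)\) rows and columns are not typical.

Given in addition a constant \(h\ge0\), put
\[ A=e^{-h\delta/k-\eta},\qquad H'=A(k/g-\eta)H. \]
Let \(\mathcal I\) be the set of pairs \((\chi,\alpha'')\), with \(\chi\) a multi-index for the primed coordinates, such that \(\|\chi\|\le H'\) and \(\|\alpha''\|\le(1-k/g+\eta)H\).

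\begin{lemma}\label{lem:minor}
Let \(\Psi=\Psi_1+\Psi_2\) be a matrix of the same shape as \(\Phi\) over a valued field, and let \(\kappa\geq0\) be a constant. Assume that
\begin{enumerate}[(a)]
\item the entries of \(\Psi_1\) and \(\Psi_2\) are negligible;
\item the typical columns of \(\Psi_1\) span a space of dimension at most
\[ m^{O(1)}Q^h(H/w_0)^{g+1}|\mathcal I|; \]
\item up to a negligible factor, the entries of \(\Psi_2\) in a row \((\gamma,t^\lambda u^\beta)\) are at most \(e^{-\kappa(H'-\|\beta'\|)}\).
\end{enumerate}
Then every \((M\times M)\)-minor \(D\) of \(\Psi\) satisfies
\[ \frac g{MH}\log|D|\le-\kappa k\bigl(e^{-h\delta/k}-e^{-s\delta}\bigr)+O(\eta). \]
\end{lemma}

\begin{proof}
The pairs in \(\mathcal I\) satisfy \(\|\chi\|/A+\|\alpha''\|\le H\). Counting lattice points in this simplex gives
\[ (H/w_0)^{g+1}|\mathcal I|\le\frac{2A^{km}H^N}{(gm)!\,\mathbf w}\le m^{O(1)}A^{km}M. \]
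Since \(Q^hA^{km}\le e^{-\eta m}\), the rank of \(\Psi_1\) is \(O(\eta M)\). By multilinearity in the rows, \(D\) is a sum of \(2^M\) determinants. In a nonzero one, all but \(O(\eta M)\) rows are typical rows of \(\Psi_2\). By (c) their entries are at most \(\exp(-\kappa(A-B)Hk/g+O(\eta H))\). We bound the other rows by (a). The factor \(2^MM!\) is \(e^{O(\eta MH)}\).
\end{proof}

\subsection*{The determinant and its denominator}
List the rows of \(\Phi\) by increasing weight and keep those which are not in the span of their predecessors. This leaves \(M\) rows. Choose \(M\) columns such that the resulting minor \(D\in F\) is nonzero. Let \(f_i\) be the sum of the \(\alpha_{i1}\) over the chosen columns minus the sum of the \(\beta_{i1}\) over the chosen rows, and put
\[ D^*=D\prod_iq_i^{f_i}. \]
An entry vanishes unless \(\beta\le\alpha\), so \(f_i\ge0\). The count of typical rows and columns for \(k=1\) gives
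\begin{equation}\label{eq:cost}
\frac g{MH}\sum_if_i\log q_i\le\frac g{MH}\sum_if_iw_i\le1-e^{-s\delta}+O(\eta).
\end{equation}

\begin{lemma}\label{lem:denominator}
The product of \(D^*\) with some positive integer of size \(e^{O(\eta MH)}\) is an algebraic integer.
\end{lemma}

\begin{proof}
We truncate logarithms as in \cite{OAI,Ch1}. Let \(L_i(z)\) be the Taylor polynomial of \(\log(1+z)\) of degree \(T_i=\lfloor v_i/v_0\rfloor\). Both functions are applied to vectors coordinatewise. Substitute
\[ t=\log(1+z),\qquad u_i=\tilde u_i+b_i\bigl(L_i(z)-\log(1+z)\bigr). \]
This turns \(t^\lambda u^\beta\) into \(z^\lambda\tilde u^\beta\) plus terms of higher weight. So taking coefficients with respect to \((z,\tilde u)\) adds to each row a combination of its predecessors. These lie in the span of the preceding kept rows, and therefore \(D\) is unchanged. The new entry is the coefficient of \(z^\lambda\) in
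\[ \binom\alpha\beta\prod_k\gamma_k^{a_k}(1+z_k)^{a_k}\prod_ib_i(L_i(z))^{\alpha_i-\beta_i}. \]
Multiplying each entry by \(\prod_iq_i^{\alpha_{i1}-\beta_{i1}}\) turns \(D\) into \(D^*\) and clears the \(q_i\) from the denominators. Let \(R\) be a common denominator for the coordinates of the basis of \(\Gamma\). The column then becomes integral after multiplication by
\[ R^{\rho Q|a|}\prod_i\operatorname{lcm}(1,\dots,T_i)^{|\alpha_i|}. \]
This factor is negligible, because \(\log\operatorname{lcm}(1,\dots,T)=O(T)\) and \(\sum_iT_i|\alpha_i|\le2H/m\).
\end{proof}

\subsection*{The primes in \(S\)}
The next estimate is where we use that \(\gamma_0=1\) for all \(\gamma\in\Sigma\).

\begin{lemma}\label{lem:finite}
For \(\ell\in S\), every extension of \(|\cdot|_\ell\) to \(F\) satisfies
\[ \frac g{MH}\log|D^*|_\ell\le-\kappa_\ell\bigl(e^{-\delta}-e^{-s\delta}\bigr)+O(\eta). \]
\end{lemma}

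\begin{proof}
We apply Lemma~\ref{lem:minor} with \(k=h=1\) and \(\kappa=\kappa_\ell\). Multiply the entries of \(\Phi\) by \(\prod_iq_i^{\alpha_{i1}-\beta_{i1}}\). The resulting matrix \(\Psi\) has \(D^*\) as a minor. Its column \(y^ax^\alpha\) lists, for all \(\gamma\), the coefficients of
\[ \sum_{\chi\le\alpha'}\biggl[\binom{\alpha'}\chi e^{a_0t_0}\prod_i(-p_it_0)^{\alpha_{i1}-\chi_i}\biggr]\;y_1^{a_1}\cdots y_g^{a_g}\,(x'')^{\alpha''}\prod_i(q_it_1+u_{i1})^{\chi_i}, \]
where \(y\) and \(x''\) are given by \eqref{eq:chart}. Let \(\Psi_1\) collect the terms with \(\|\chi\|\le H'\) and let \(\Psi_2\) collect the others.

Condition (a) holds because \(|\lambda!|_\ell^{-1}\le e^{|\lambda|}\) and \(|\gamma_k|_\ell\le e^{O(Q)}\). The coefficient of \((u')^{\beta'}\) in the last product is divisible by \(\prod_iq_i^{\chi_i-\beta_{i1}}\), so (c) follows from \eqref{eq:approx}. The square bracket is a power series in \(t_0\) which does not depend on \(\gamma\). Hence the typical columns of \(\Psi_1\) lie in the span of the vectors obtained from a single term by replacing the bracket with some \(t_0^j\), where \(j<H/m\). Such a vector is determined by \(j\), by \(a_1,\dots,a_g\) and by an element of \(\mathcal I\). Their number is \(O(Q(H/w_0)^{g+1}|\mathcal I|)\), which gives (b).
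\end{proof}

\subsection*{The infinite places}
Here we use, as in \cite{CC}, that the points lie on comparatively few translates of one analytic subgroup.

\begin{lemma}\label{lem:infinite}
For every \(\tau\in\Gal(F/\Q)\) we have
\[ \frac g{MH}\log|\tau D|\le-\kappa_\infty g'\bigl(e^{-(s-\omega/g')\delta}-e^{-s\delta}\bigr)+O(\eta). \]
\end{lemma}

\begin{proof}
The matrix \(\tau\Phi\) belongs to the point set \(\tau\Sigma\), which we regard as a subset of \(\tau\Gamma\). Take \(\varphi\) and \(l\) from (B2), and put \(\ee'=\varphi(\ee)\). Complete \(\varphi\) to an element of \(\mathrm{GL}_g(\Z)\) and use it to change coordinates in every \(x_i\) and \(u_i\), so that \(x_i'=\varphi(x_i)\) and \(u_i'=\varphi(u_i)\). Let \(\Psi\) be the matrix \(\tau\Phi\) in the new monomial bases. The transition matrices and their inverses have negligible entries. By the Cauchy--Binet formula it suffices to bound all \((M\times M)\)-minors of \(\Psi\). We do so by Lemma~\ref{lem:minor} with \(k=g'\), \(h=sg'-\omega\) and \(\kappa=\kappa_\infty\).

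Let \(\rho'\le h-g'\) be the rank of \(\varphi(\tau\Gamma)\). The element \(\psi_1=\xi^{l\ee'}\) has infinite order. Complete it to a basis \(\psi_1,\dots,\psi_{\rho'}\) of a free subgroup of finite index. For \(\gamma\in\tau\Sigma\) we can write \(\varphi(\gamma)=\psi_0\prod_{j\geq1}\psi_j^{n_j}\), with \(\psi_0\) in a fixed finite set and \(n_j=O(Q)\). Using fixed logarithms, put
\[ c_\gamma=\log\psi_0+\sum_{j\ge2}n_j\log\psi_j\in\C^{g'}. \]
This vector has size \(O(Q)\) and takes only \(O(Q^{\rho'-1})\) values. In the chart at \(\gamma\) define \(z=(z_0,z')\in\C^{1+g'}\) by
\[ z_0=2\pi\ima\,ln_1+t_0,\qquad z'=c_\gamma+2\pi\ima\,ln_1\theta\,\ee'+\varphi(t_1,\dots,t_g). \]
Then \(e^{z_0}=y_0\) and \(\exp z'=\varphi(y_1,\dots,y_g)\), and
\[ x_i'=(z'-\theta z_0\ee'-c_\gamma)+\bigl((\theta-\theta_i)t_0\ee'+u_i'\bigr). \]
Write \((a_1,\dots,a_g)=\varphi^{\mathsf T}(a')+a''\) with \(a''\) in a fixed complement of \(\varphi^{\mathsf T}(\Z^{g'})\) in \(\Z^g\). Both \(a'\) and \(a''\) have size \(O(H/w_0)\). By the binomial theorem, the column \(y^ax^\alpha\) of \(\Psi\) lists the coefficients of
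\[ \sum_{\chi\le\alpha'}f_{\chi,c_\gamma}(z)\;y^{a''}(x'')^{\alpha''}\prod_i\bigl((\theta-\theta_i)t_0\ee'+u_i'\bigr)^{\chi_i}, \]
where
\[ f_{\chi,c}(z)=\binom{\alpha'}\chi e^{a_0z_0+a'\cdot z'}\prod_i(z'-\theta z_0\ee'-c)^{\alpha_i'-\chi_i}. \]
To form \(\Psi_1\), keep only the terms with \(\|\chi\|\le H'\), and replace \(f_{\chi,c}\) by its Taylor polynomial at \(z=0\) of total degree \(\lfloor\kappa_\infty H\rfloor\). Put \(\Psi_2=\Psi-\Psi_1\).

For \(t\) in the unit polydisc, \(z\) stays in a polydisc of radius \(O(Q)\) about the origin. The entire function \(f_{\chi,c}\) is negligible on the polydisc of \(e\) times this radius. So on the smaller polydisc its homogeneous part of degree \(j\) is at most \(e^{-j}\) times a negligible factor. There the Taylor polynomial is negligible, and the remainder is at most \(e^{-\kappa_\infty H}\) times a negligible factor. By \eqref{eq:approx}, the coefficient of \((u')^{\beta'}\) in the last product of the column is at most \(e^{-\kappa_\infty\|\chi-\beta'\|}\) times a negligible factor, and it vanishes unless \(\beta'\le\chi\). The remaining factors are negligible on the unit polydisc. Cauchy's inequalities now give (a) and (c).

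A typical column of \(\Psi_1\) is a combination of vectors of the following kind: take a single term, and replace \(f_{\chi,c_\gamma}\) by one monomial in \(z\) if \(c_\gamma\) has a given value and by zero otherwise. Such a vector is determined by that value, the monomial, \(a''\) and an element of \(\mathcal I\). Their number is
\[ O\bigl(Q^{\rho'-1}H^{g'+1}(H/w_0)^{g-g'}|\mathcal I|\bigr)\le m^{O(1)}Q^{\rho'+g'}(H/w_0)^{g+1}|\mathcal I|. \]
This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Apply the product formula to \(D^*\in F^\times\), with the places above each place of \(\Q\) having total weight one. At infinity use Lemma~\ref{lem:infinite} and \eqref{eq:cost}. Above \(S\) use Lemma~\ref{lem:finite}. By Lemma~\ref{lem:denominator}, the other places together contribute at most \(O(\eta MH)\). We obtain
\begin{multline*}
0\le(1-e^{-s\delta})-\kappa_\infty g'\bigl(e^{-(s-\omega/g')\delta}-e^{-s\delta}\bigr)\\
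-\sum_{\ell\in S}\kappa_\ell\bigl(e^{-\delta}-e^{-s\delta}\bigr)+O(m^{-1/3}).
\end{multline*}
Letting \(m\to\infty\) removes the error term. Now divide by \(\delta\) and let \(\delta\to0\). The result is \(0\le s-\omega\kappa_\infty-(s-1)\sum_\ell\kappa_\ell\), which contradicts \eqref{eq:toogood}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:ridout} and~\ref{thm:exponent}. We return to the notation of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(\Lambda\) has no roots on the unit circle, both shrinkage rates are zero and there is nothing to show. Otherwise the upper bound follows from \eqref{eq:gap} and \(\delta_j(n)\le1/n\). If \(\theta_j\) is rational, then \(\delta_j(n)\ge c/n\) for some \(c>0\). If it is irrational, Theorem~\ref{thm:ridout} gives \(\delta_j(n)\ge c\,n^{-1-\varepsilon/\mu_j}n_*^{-k_j}\). So \eqref{eq:gap} also yields the lower bound. For \(n_*=1\) the two bounds determine the limit.
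\end{proof}

\section{Towers over some familiar knots}\label{sec:examples}

A twist knot with an odd number \(\ge3\) of half-twists has type~III and \(\muinf(K)=1\) \cite{Kam}. By \eqref{eq:gap} and Dirichlet's theorem, \(\sigma_n=O(n^{-2})\) for infinitely many \(n\). In contrast, Theorem~\ref{thm:main} gives \(\sigma_{b^k}=b^{-k+o(k)}\) for every integer \(b\ge2\). The knots \(10_{65}\), \(10_{77}\) and \(10_{82}\), whose type was left open in \cite{Kam}, have rate exactly \(2\) along each of these towers.

For the \((-2,3,7)\)-pretzel knot, \(\Lambda(-z)\) is Lehmer's polynomial. It is irreducible of degree ten, and all but one inverse pair of its roots lie on the unit circle. Representatives of the five pairs are multiplicatively independent: given a relation, conjugate any one of them off the circle and take absolute values. So \(r(\xi)=d=5\), and the method of \cite{CC} gives \(\musup(K)\le7\). Theorem~\ref{thm:exponent} improves this to
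\[ \musup(K)\le\tfrac12\bigl(15-\sqrt5\bigr)<6.39, \]
while the rate along every tower with bounded steps is exactly \(1\).

Two questions remain.
\begin{itemize}
\item \emph{Can the exponent \(r(\xi)+1\) of \(n_*\) in Theorem~\ref{thm:ridout} be replaced by \(1\)?}
\end{itemize}
This would give \(\nu(\theta)=2\) and so determine the upper rate of every knot. Our argument does not reach it. For instance, for quadratic \(\xi\) we only recover \(\nu(\theta)\le3\).
\begin{itemize}
\item \emph{Is the rate along the tower \(n=k!\) equal to \(\muinf(K)\)?}
\end{itemize}
Lemma~\ref{lem:finite} needs fixed primes which account for a positive proportion of every \(\log q_i\), and factorials have no such primes.

\end{document}
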